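\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsubsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Sper}{Sper}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\sign}{sign}

\title{The Pierce--Birkhoff conjecture for non-degenerate partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

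\begin{document}

\begin{abstract}
We show that a continuous piecewise polynomial function in any number of variables is a supremum of infima of polynomials, provided that the equations of its walls are Newton non-degenerate. The same holds for irreducible walls which become non-degenerate after a triangular re-embedding, and for hypersurfaces with isolated non-degenerate singularities. In particular the Pierce--Birkhoff conjecture, although false in general, is true for generic walls with arbitrarily prescribed monomials. The proof is a connectedness theorem on the real spectrum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

There are two natural ways of assembling finitely many real polynomials into a continuous function on $\R^n$:
\begin{itemize}
\item[(P1)] by gluing them along the walls of a semialgebraic partition;
\item[(P2)] by taking maxima and minima.
\end{itemize}
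Every function of type (P2) is of type (P1). The \emph{Pierce--Birkhoff conjecture} (\cite{BP}, \cite{HI}) asserts the converse. It holds for $n\le 2$ (\cite{Mah}), and a weak form of it holds for $n=3$ (\cite{Mah2}). Lai and Lim proved it in all dimensions when the walls are hyperplanes (\cite{LL}). On the other hand, Lai, Lim and Ren recently found counterexamples, the smallest of which has five variables (\cite{LLR}). In view of these results, one is led to ask:
\begin{center}
For which walls does the Pierce--Birkhoff conjecture hold? Is its failure exceptional?
\end{center}

The difficulty is concentrated at the singular points of the union of the walls. A useful notion of genericity should therefore allow complicated singularities. Such a notion is provided by Newton polyhedra (\cite{Kou}, \cite{Kho}): one prescribes the monomials which occur in the equations, and takes generic coefficients. The resulting hypersurfaces can have non-isolated singularities of any multiplicity. We show that the conjecture holds for all partitions of this kind, and for the larger class obtained by iterating the construction.

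Our framework is that of Madden (\cite{Mad}), who reduces the conjecture to a statement on pairs of points $\alpha,\beta$ of the real spectrum and their \emph{separating ideal} $\langle\alpha,\beta\rangle$. Lucas, Madden, Schaub and Spivakovsky observed that it suffices to join $\alpha$ to $\beta$ without meeting the zeros of finitely many polynomials outside this ideal. They did so in every dimension when one of the two points is monomial (\cite{LMSS1}), which is the closest predecessor of our result, and for all regular rings of dimension two (\cite{LMSS2}). Further cases are treated in \cite{LSS1} and \cite{LSS2}: separating ideals of height at most two, pairs of complexity one in dimension three, and one polynomial at a pair in good position. In higher dimension these results impose conditions on the pair $(\alpha,\beta)$. We impose a condition on the walls, and treat all pairs at once.

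To this end we regard the equations of the walls as additional coordinates, in the spirit of the toric re-embeddings of \cite{GT} and the approximate roots of \cite{LMSS2}. In the larger space we join the two points by a monomial path. This path leaves the image of $\R^n$, but the separating ideal forces it to satisfy the defining equations to leading order. Non-degeneracy then allows us to correct it, without changing the sign of any coordinate.

We do not decide the unrestricted conjecture in three or four variables, and we do not claim that our sufficient conditions are necessary.

\section{Conventions and preliminaries}

\subsection{On piecewise polynomial functions}

\subsubsection{}
We put $A=\R[x_1,\dots,x_n]$. Irreducibility is understood over $\R$. If $\G\subset A\setminus\{0\}$ is finite, a \textbf{chamber} of $\G$ is a connected component of the set $\{\prod_{g\in\G}g\neq0\}\subset\R^n$. There are finitely many chambers, they are semialgebraic, and their union is dense.

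\begin{definition}
A function $F\colon\R^n\to\R$ is \textbf{piecewise polynomial with walls in $\G$} if it is continuous and agrees on each chamber $D$ with a polynomial $F_D$. The set $\G$ has the \textbf{Pierce--Birkhoff property} if every such function can be written as
\begin{align}\label{eq:supinf}
F=\max_i\min_j p_{ij}
\end{align}
with finitely many $p_{ij}\in A$.
\end{definition}

This property passes to subsets of $\G$, and depends only on the union of the zero sets of the elements of $\G$.

\subsection{On Newton polyhedra}

\subsubsection{}
Let $E=\sum c_mX^m$ be a non-zero polynomial in $N$ variables and let $w\in\R^N$. The \textbf{initial form} $\ini_wE$ is the sum of the non-zero terms for which $\langle w,m\rangle$ is minimal. The same definition applies to a power series if $w\in\R^N_{>0}$. Initial forms are multiplicative.

\begin{definition}\label{def:nd}
A finite family $(E_j)$ of non-zero polynomials (resp.\ convergent power series) is \textbf{non-degenerate} if the following holds for every $w\in\R^N$ (resp.\ $w\in\R^N_{>0}$) and every set of indices $I$: the differentials of the $\ini_wE_j$, $j\in I$, are linearly independent at each common zero of these forms in $(\R^\times)^N$.
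\end{definition}

Only real zeros are involved, so the condition is weaker than the usual one over $\mathbb C$.

\begin{definition}\label{def:tower}
A \textbf{tower} is a sequence $\varphi_1,\dots,\varphi_N\in A$ with $\varphi_i=x_i$ for $i\le n$, together with polynomials $P_j$ such that
\begin{align}\label{eq:tower}
\varphi_j=P_j(\varphi_1,\dots,\varphi_{j-1})\qquad(n<j\le N).
\end{align}
A \textbf{local tower} at $o\in\R^n$ is a sequence $\varphi_1,\dots,\varphi_N\in A$ vanishing at $o$, such that $\varphi_1,\dots,\varphi_n$ are local coordinates at $o$, together with convergent power series $P_j$ for which~\eqref{eq:tower} holds near $o$. In both cases the tower is called \textbf{non-degenerate} if the family
\begin{align}
E_j=X_j-P_j(X_1,\dots,X_{j-1})\qquad(n<j\le N)
\end{align}
is non-degenerate.
\end{definition}

\subsubsection{}\label{num:standard}
In both cases we write
\begin{align}\label{eq:standard}
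E_j=\sum_{m\in\cA_j}U_{j,m}(X)\,X^m,\qquad U_{j,m}(0)\neq0,
\end{align}
with $\cA_j\subset\N^N$ finite. For a tower, $\cA_j$ is the support of $E_j$ and the $U_{j,m}$ are constants. For a local tower, $\cA_j$ is the set of minimal elements of the support for the componentwise order, which is finite by Dickson's lemma. The convergent series $U_{j,m}$ are then obtained by assigning each term of $E_j$ to one minimal monomial dividing it.

The monomial $X_j$ is one of the terms of~\eqref{eq:standard}, and the other terms involve only $X_1,\dots,X_{j-1}$. For $w$ as in Definition~\ref{def:nd}, the form $\ini_wE_j$ is the sum of the $U_{j,m}(0)X^m$ over those $m\in\cA_j$ which minimize $\langle w,m\rangle$.

\subsection{On real spectra}

\subsubsection{}
We identify the points of the real spectrum $\Sper A$ with the ultrafilters of semialgebraic subsets of $\R^n$ (\cite[\S7.2]{BCR}). We say that $\alpha$ \textbf{lies in} a semialgebraic set $S$ if $S\in\alpha$. If every point of $\Sper A$ lies in some member of a family of semialgebraic sets, then finitely many members cover $\R^n$. If $\alpha$ lies in $S$, then every specialization of $\alpha$ lies in the closure of $S$.

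\subsubsection{}\label{num:sep}
The \textbf{separating ideal} $\langle\alpha,\beta\rangle$ is the ideal generated by all $f\in A$ with $f(\alpha)\ge0$ and $f(\beta)\le0$. If it is a proper ideal, then $\alpha$ and $\beta$ have a common specialization (\cite{Mad}).

\subsubsection{}\label{num:U}
Given $\alpha$ and $\beta$, we fix an ultrafilter $\U$ on the set $\R^n\times\R^n$ which contains $S\times S'$ for all $S\in\alpha$ and $S'\in\beta$. We denote by $(a,b)$ a variable point of $\R^n\times\R^n$. All limits in $(a,b)$, and the words ``almost all'', refer to $\U$. Every real function defined for almost all $(a,b)$ has a limit in $[-\infty,+\infty]$. For $f\in A$ and almost all $(a,b)$, the signs of $f(a)$ and $f(b)$ are those of $f(\alpha)$ and $f(\beta)$.

\section{Main results of the paper}

In Section~\ref{sec:sep} we recall how the Pierce--Birkhoff property follows from a connectedness statement. We prove this statement for non-degenerate towers in Section~\ref{sec:conn} (Theorem~\ref{th:conn}). The following three results are deduced from it in Section~\ref{sec:app}. They hold for every $n$.

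\begin{theorem}\label{th:newton}
Let $g_1,\dots,g_s\in A$ be a non-degenerate family. Then $\{x_1,\dots,x_n,g_1,\dots,g_s\}$ has the Pierce--Birkhoff property. In particular, if the supports of the $g_i$ are fixed, this property holds for all coefficients outside a proper algebraic subset.
\end{theorem}

\begin{theorem}\label{th:tower}
Let $\varphi_1,\dots,\varphi_N$ be a non-degenerate tower of irreducible polynomials. Then $\{\varphi_1,\dots,\varphi_N\}$ has the Pierce--Birkhoff property. If the supports of the $P_j$ are fixed, the tower is non-degenerate for all coefficients outside a proper algebraic subset.
\end{theorem}

In the local version, the coordinates may be chosen independently at each singular point.

\begin{theorem}\label{th:local}
Let $\G\subset A$ be a finite set of irreducible polynomials and let $\Sigma\subset\R^n$ be finite. Assume that
\begin{enumerate}
\item at each point outside $\Sigma$, the elements of $\G$ which vanish there have linearly independent differentials;
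\item for each $o\in\Sigma$, the elements of $\G$ which vanish at $o$ belong to a non-degenerate local tower at $o$.
\end{enumerate}
Then $\G$ has the Pierce--Birkhoff property.
\end{theorem}

For a single hypersurface with isolated singularities, see Corollary~\ref{cor:isolated}.

\section{Separating ideals}\label{sec:sep}

\subsection{Large and small polynomials}

\subsubsection{}
Let $\alpha,\beta\in\Sper A$ and $J=\langle\alpha,\beta\rangle$. We call a polynomial \textbf{small} if it belongs to $J$, and \textbf{large} otherwise. The next lemma restates basic properties from \cite{Mad} in the language of~\ref{num:U}.

\begin{lemma}\label{lm:agree}
\begin{enumerate}
\item If $h$ is small, there is $\sigma\in A$ with $\sigma(\alpha)\ge|h(\alpha)|$ and $\sigma(\beta)\le-|h(\beta)|$.
\item If $f$ is large, then $f(\alpha)$ and $f(\beta)$ are non-zero and have the same sign.
\item If $f$ is large and $h\in A$, then
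\begin{align}
\lim\frac{h(a)}{f(a)}=\lim\frac{h(b)}{f(b)}
\end{align}
in $[-\infty,+\infty]$. If $h$ is small, this limit is $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a generator $h$ of $J$ as in~\ref{num:sep}, take $\sigma=h$. The property is stable under sums. If $\sigma$ works for $h$, then $(1+q^2)\sigma$ works for $qh$.

(2) Otherwise $f$ or $-f$ is one of the generators of $J$.

(3) We may assume that $f$ is positive at $\alpha$ and $\beta$. Suppose first that $h$ is small, and take $\sigma$ as in (1). Then $\sigma\in J$. If $\lim h(a)/f(a)\ne0$, there is a real $C>0$ with $C|h(\alpha)|\ge f(\alpha)$. Thus $C\sigma-f$ is non-negative at $\alpha$ and negative at $\beta$, whence $f\in J$, a contradiction. The limit at $b$ is treated in the same way, using $C\sigma+f$.

Now let $h$ be arbitrary. If the two limits differ, choose a real number $c$ strictly between them. Then $h-cf$ has opposite signs at $\alpha$ and $\beta$, so it is small. By the first case both limits are equal to $c$, a contradiction.
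\end{proof}

\subsection{Reduction to connectedness}

\subsubsection{}
For a finite set $\G\subset A$, put
\begin{align}
\Omega(\G,\alpha,\beta)=\{x\in\R^n\mid g(x)\neq0\text{ for all }g\in\G\setminus\langle\alpha,\beta\rangle\}.
\end{align}
Both $\alpha$ and $\beta$ lie in this open set. The following criterion combines arguments of \cite{Mad} and \cite{LMSS1}. We include the proof because we need it for a fixed set of walls.

\begin{proposition}\label{prop:criterion}
Let $\G\subset A$ be a finite set of irreducible polynomials. Suppose that for all $\alpha,\beta\in\Sper A$ with $\langle\alpha,\beta\rangle\neq A$, the points $\alpha$ and $\beta$ lie in the same connected component of $\Omega(\G,\alpha,\beta)$. Then $\G$ has the Pierce--Birkhoff property.
\end{proposition}

\begin{proof}
We may assume that no two elements of $\G$ are proportional. Let $F$ be piecewise polynomial with walls in $\G$. Fix $\alpha$ and $\beta$, and put $J=\langle\alpha,\beta\rangle$. They lie in one component $C$ of $\Omega(\G,\alpha,\beta)$; if $J=A$, then $C=\R^n$.

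We claim that the polynomials $F_D$, for the chambers $D\subset C$, are congruent modulo $J$. The product $G$ of the elements of $\G$ is square-free. Hence $T=\{G=0,\ dG=0\}$ has dimension at most $n-2$, and $C\setminus T$ is connected. Near a point of $C\setminus T$ at which $G$ vanishes, the zero set of $G$ is a smooth hypersurface defined by a single $g\in\G$. By the definition of $C$, we have $g\in J$. Let $D$ and $D'$ be the chambers on its two sides. By continuity, $F_D-F_{D'}$ vanishes on an $(n-1)$-dimensional subset of $\{g=0\}$. As $g$ is irreducible, it divides $F_D-F_{D'}$. The class of $F_D$ modulo $J$ is therefore locally constant on $C\setminus T$, which proves the claim.

Choose chambers $D,D'\subset C$ such that $\alpha$ lies in $\overline D$ and $\beta$ lies in $\overline{D'}$. Apply Lemma~\ref{lm:agree}(1) to $h=F_D-F_{D'}$, and put $p_{\alpha\beta}=F_{D'}+\sigma$. Then $\alpha$ lies in the semialgebraic set $\{p_{\alpha\beta}\ge F\}$, and $\beta$ lies in $\{p_{\alpha\beta}\le F\}$.

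For fixed $\alpha$, finitely many of the sets $\{p_{\alpha\beta}\le F\}$ cover $\R^n$. Let $q_\alpha$ be the minimum of the corresponding polynomials. Then $q_\alpha\le F$ everywhere, and $\alpha$ lies in $\{q_\alpha=F\}$. Finitely many of the latter sets cover $\R^n$, and $F$ is the maximum of the corresponding $q_\alpha$.
\end{proof}

\section{The connectedness theorem}\label{sec:conn}

This section is devoted to the proof of the following statement, in which the $\varphi_j$ need not be irreducible.

\begin{theorem}\label{th:conn}
Let $\alpha,\beta\in\Sper A$ with $\langle\alpha,\beta\rangle\ne A$.
\begin{enumerate}
\item Let $\varphi_1,\dots,\varphi_N$ be a non-degenerate tower. For almost all $(a,b)$, there is a path from $a$ to $b$ in $\R^n$ on which no large $\varphi_j$ vanishes.
\item The same holds for a non-degenerate local tower at $o$, provided that $\lim a=\lim b=o$. In this case the path can be taken in any prescribed neighbourhood of $o$.
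\end{enumerate}
\end{theorem}

We prove both parts together, and refer to them as the global and the local case. A \textbf{coefficient} means a real constant in the global case, and a convergent power series in the local case.

\subsection{Elimination of the small equations}

\subsubsection{}
Write $\varphi=(\varphi_1,\dots,\varphi_N)$, $u=\varphi(a)$ and $u'=\varphi(b)$. A monomial $X^m$ is called large or small according as $\varphi^m$ is. Since the small polynomials form an ideal, every multiple of a small monomial is small. Hence a large monomial involves only the variables indexed by
\[
L=\{k\mid \varphi_k\text{ is large}\}.
\]
A monomial in these variables may nevertheless be small. With the notation of~\eqref{eq:standard}, put
\[
I=\{j>n\mid X^m\text{ is large for some }m\in\cA_j\},\qquad K=\{1,\dots,n\}\cup I.
\]
Since $X_j$ occurs in $E_j$, we have $L\subset K$.

\subsubsection{}\label{num:elim}
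We define functions $\psi_1,\dots,\psi_N$ of the variables $X_K=(X_k)_{k\in K}$ recursively, by
\[
\psi_k=X_k\quad(k\in K),\qquad \psi_j=P_j(\psi_1,\dots,\psi_{j-1})\quad(j\notin K).
\]
For $j\in I$ put $\widetilde E_j=E_j(\psi_1,\dots,\psi_N)$. In the local case all these functions are defined near $0$, and vanish at $0$.

The common zeros of the $\widetilde E_j$ are exactly the points $(\varphi_k(x))_{k\in K}$ with $x\in\R^n$. In the local case this is to be read for $X_K$ near $0$ and $x$ near $o$. Indeed, given a common zero, let $x$ be the point with $\varphi_i(x)=X_i$ for $i\le n$. Then $\psi_k=\varphi_k(x)$ for all $k$, by induction on $k$. The converse follows from~\eqref{eq:tower}.

\begin{lemma}\label{lm:elim}
For $j\in I$ we have
\begin{align}\label{eq:tilde}
\widetilde E_j=\sum_{m\in\cA_j,\ X^m\text{ large}}\widetilde U_{j,m}X^m+R_j,
\end{align}
where the $\widetilde U_{j,m}$ are coefficients with $\widetilde U_{j,m}(0)=U_{j,m}(0)$, and $R_j$ is a finite sum of small monomials in $X_K$ multiplied by coefficients.
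\end{lemma}

\begin{proof}
Let $\mathfrak s$ be the set of finite sums of small monomials in $X_K$ multiplied by coefficients. It is an ideal in the ring of polynomials (resp.\ convergent series) in $X_K$.

We show by induction that $\psi_j\in\mathfrak s$ for $j\notin K$. For such $j$, every $X^m$ with $m\in\cA_j$ is small. Consider one of those occurring in $P_j$. If it involves only variables in $X_K$, it lies in $\mathfrak s$. Otherwise $\psi^m$ is a multiple of some $\psi_k$ with $k<j$ and $k\notin K$, and lies in $\mathfrak s$ by induction.

The same argument shows that, for $j\in I$, the small terms of~\eqref{eq:standard} contribute an element of $\mathfrak s$ to $\widetilde E_j$. The large monomials are unchanged by the substitution, because $L\subset K$.
\end{proof}

\subsection{The limiting system}

\subsubsection{}\label{num:ell}
For each $j\in I$, choose $m_j\in\cA_j$ such that $X^{m_j}$ is large and, for almost all $(a,b)$, the number $|u^{m_j}|$ is maximal among the $|u^m|$ with $m\in\cA_j$ and $X^m$ large. By Lemma~\ref{lm:agree}(3), the limits
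\begin{align}\label{eq:ell}
\ell_{j,m}=\lim\frac{u^m}{u^{m_j}}=\lim\frac{u'^{\,m}}{u'^{\,m_j}}
\end{align}
agree for every $m\in\N^N$. They are zero if $X^m$ is small, and finite for all $m\in\cA_j$. Put $D_j=\{m\in\cA_j\mid\ell_{j,m}\neq0\}$. For $y\in\R^L\subset\R^N$, put
\begin{align}
G_j^\infty(y)=\sum_{m\in D_j}U_{j,m}(0)\,\ell_{j,m}\,e^{\langle m,y\rangle}.
\end{align}

\begin{lemma}\label{lm:submersion}
The map $G^\infty=(G^\infty_j)_{j\in I}\colon\R^L\to\R^I$ vanishes at $0$, and its differential at $0$ is surjective.
\end{lemma}

\begin{proof}
Dividing the equation $E_j(u)=0$ by $u^{m_j}$ and passing to the limit gives $G_j^\infty(0)=0$.

We next realize all the $G^\infty_j$ as initial forms for one weight. The limits~\eqref{eq:ell} with $j\in I$ and $m\in\cA_j$ are finite in number. They are therefore attained along an ordinary sequence $u^{(\nu)}\in\R^N$, which tends to $0$ in the local case. After a small perturbation we may assume that $u^{(\nu)}\in(\R^\times)^N$. After passing to a subsequence, the sign $\epsilon_k$ of $u_k^{(\nu)}$ is independent of $\nu$.

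Let $H\subset\R^N$ be the span of the vectors $m-m_j$ with $j\in I$ and $m\in D_j$. Decompose
\[
\bigl(-\log|u_k^{(\nu)}|\bigr)_k=t^{(\nu)}+w^{(\nu)},\qquad t^{(\nu)}\in H,\quad w^{(\nu)}\in H^\perp.
\]
For $m\in D_j$, the number $\langle m-m_j,t^{(\nu)}\rangle$ tends to $-\log|\ell_{j,m}|$. So $t^{(\nu)}$ converges to some $t\in H$. For $m\in\cA_j\setminus D_j$, it follows that $\langle m-m_j,w^{(\nu)}\rangle\to+\infty$. In the local case, every entry of $w^{(\nu)}$ also tends to $+\infty$. Hence, for $\nu$ large, $w=w^{(\nu)}$ is a weight as in Definition~\ref{def:nd}, and
\[
\ini_wE_j=\sum_{m\in D_j}U_{j,m}(0)X^m\qquad\text{for all }j\in I.
\]

Put $\xi_k=\epsilon_ke^{-t_k}$. Then $\xi^{m-m_j}=\ell_{j,m}$ for $m\in D_j$, so that
\[
G_j^\infty(y)=\xi^{-m_j}\,(\ini_wE_j)(\xi_1e^{y_1},\dots,\xi_Ne^{y_N}).
\]
Thus $\xi\in(\R^\times)^N$ is a common zero of these initial forms. By non-degeneracy their differentials at $\xi$ are independent. As the forms involve only the variables indexed by $L$, the lemma follows.
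\end{proof}

\subsection{Construction of the path}

\subsubsection{}\label{num:approx}
For almost all $(a,b)$ and all $k\in L$, the numbers $u_k$ and $u'_k$ are non-zero and have the same sign. We define a path $z\colon[0,3]\to\R^K$ from $u_K$ to $u'_K$ as follows:
\begin{align}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 & z_k(s),\ k\in L & z_k(s),\ k\in K\setminus L\\ \hline
0\le s\le1 & u_k & (1-s)u_k\\
1\le s\le2 & \sign(u_k)\,|u_k|^{2-s}\,|u'_k|^{s-1} & 0\\
2\le s\le3 & u'_k & (s-2)u'_k
\end{array}
\end{align}
The coordinates indexed by $L$ never vanish on this path. In the local case, $z(s)$ tends to $0$ along $\U$, uniformly in $s$.

\begin{lemma}\label{lm:ratios}
Let $j\in I$, and let $X^m$ be one of the finitely many large or small monomials in~\eqref{eq:tilde}. Then
\[
\lim\ \sup_{0\le s\le3}\left|\frac{z(s)^m}{z(s)^{m_j}}-\ell_{j,m}\right|=0.
\]
\end{lemma}

\begin{proof}
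Suppose first that $X^m$ involves only variables indexed by $L$. On $[0,1]$ the ratio equals $u^m/u^{m_j}$, and on $[2,3]$ it equals $u'^{\,m}/u'^{\,m_j}$. These two numbers have the same sign. On $[1,2]$ the ratio is a weighted geometric mean of them, and so lies between them. We conclude by~\eqref{eq:ell}.

Otherwise $X^m$ is small and $\ell_{j,m}=0$. The ratio vanishes on $[1,2]$. Its absolute value is at most $|u^m/u^{m_j}|$ on $[0,1]$, and at most $|u'^{\,m}/u'^{\,m_j}|$ on $[2,3]$. We conclude again by~\eqref{eq:ell}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conn}]
For $y\in\R^L\subset\R^K$, denote by $z(s)e^y$ the point with coordinates $z_k(s)e^{y_k}$. Define $G=(G_j)_{j\in I}$ by
\[
G_j(y,s)=\frac{\widetilde E_j\bigl(z(s)e^y\bigr)}{z(s)^{m_j}}.
\]
If $U$ is a coefficient, then $U(z(s)e^y)$ tends to $U(0)$ and its $y$-derivatives tend to $0$, uniformly for $|y|\le1$ and $s\in[0,3]$. By Lemmas~\ref{lm:elim} and~\ref{lm:ratios}, it follows that $G\to G^\infty$ and $d_yG\to dG^\infty$ along $\U$, uniformly on this set.

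By Lemma~\ref{lm:submersion}, there is a subspace $Y\subset\R^L$ on which $dG^\infty(0)$ restricts to an isomorphism $\Lambda\colon Y\to\R^I$. From now on we restrict $y$ to $Y$. Choose $0<r\le1$ such that $\|\mathrm{id}-\Lambda^{-1}dG^\infty(y)\|\le1/4$ on the closed ball $B\subset Y$ of radius $r$. For almost all $(a,b)$ we then have
\[
\|\mathrm{id}-\Lambda^{-1}d_yG(y,s)\|\le\tfrac12,\qquad|\Lambda^{-1}G(0,s)|\le\tfrac r2\qquad(y\in B,\ 0\le s\le3).
\]
Hence $y\mapsto y-\Lambda^{-1}G(y,s)$ maps $B$ to itself and is a contraction of ratio $1/2$. Its unique fixed point $y(s)$ depends continuously on $s$, and satisfies $G(y(s),s)=0$. The points $z(0)=u_K$ and $z(3)=u_K'$ already satisfy the equations $\widetilde E_j=0$, so uniqueness gives $y(0)=y(3)=0$.

By~\ref{num:elim}, there is thus a path $x(s)$ from $a$ to $b$ with
\[
\varphi_k(x(s))=z_k(s)e^{y_k(s)}\qquad(k\in K).
\]
For $k\in L$ the right-hand side never vanishes. In the local case the path tends uniformly to $o$, because $z(s)$ tends uniformly to $0$.
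\end{proof}

\section{Applications}\label{sec:app}

\subsection{Generic walls}

\subsubsection{}\label{num:components}
Let $\Omega$ be a semialgebraic set, and let $C$ and $C'$ be connected components of $\Omega$ in which $\alpha$ and $\beta$ lie, respectively. Then $C\times C'\in\U$. So if almost all pairs $(a,b)$ can be joined by a path in $\Omega$, then $C=C'$.

The following genericity statement is classical (\cite{Kho}).

\begin{lemma}\label{lm:generic}
Among the finite families of real polynomials with prescribed supports, the degenerate ones are contained in a proper algebraic subset.
\end{lemma}

\begin{proof}
Fix a set of indices $I$ and, for $j\in I$, a non-empty subset $D_j$ of the $j$-th support. Consider the set of pairs $(c,\xi)$, where $c$ is a coefficient vector and $\xi$ is a point of the real torus, such that
\[
\sum_{m\in D_j}c_{j,m}\xi^m=0\qquad(j\in I).
\]
This is a Nash manifold, since each equation can be solved for one coefficient. The critical points of its projection to $c$ are the pairs at which the $\xi$-differentials of the equations are dependent. By Sard's theorem the critical values form a semialgebraic set with empty interior, which lies in a proper algebraic subset. There are only finitely many choices of $I$ and $(D_j)$.
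\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tower}]
The first assertion follows from Theorem~\ref{th:conn}(1), \ref{num:components} and Proposition~\ref{prop:criterion}. Non-degeneracy is unaffected by multiplying each $E_j$ by a non-zero constant. We may therefore normalize the coefficient of $X_j$ in Lemma~\ref{lm:generic}, which gives the second assertion.
\end{proof}

\begin{lemma}\label{lm:factors}
Let $(g_i)$ be a non-degenerate family of polynomials (resp.\ convergent series) in $X_1,\dots,X_n$. Let $h_1,\dots,h_t$ be polynomials (resp.\ convergent series). Suppose that to each $k$ an index $i(k)$ is assigned, in such a way that $\prod_{i(k)=i}h_k$ divides $g_i$ for every $i$. Then the family $(X_{n+k}-h_k)_{1\le k\le t}$ is non-degenerate.
\end{lemma}

\begin{proof}
We first show that $(h_k)$ is non-degenerate. Suppose that $\ini_wh_k$ vanishes at a point $\xi$ of the real torus, and write $g_{i(k)}=h_kq$. Then $\ini_wg_{i(k)}$ vanishes at $\xi$, and its differential there is non-zero. This forces $\ini_wq(\xi)\ne0$, so the differentials of $\ini_wh_k$ and $\ini_wg_{i(k)}$ at $\xi$ are non-zero multiples of each other. It also shows that $k\mapsto i(k)$ is injective on the set of indices $k$ with $\ini_wh_k(\xi)=0$. The required independence now follows from that of the $g_i$.

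An initial form of $X_{n+k}-h_k$ is one of $X_{n+k}$, $X_{n+k}-\ini_wh_k$ and $-\ini_wh_k$. The first has no zero in the torus. The second is linear in a variable which occurs in no other equation. Hence a linear relation among the differentials could involve only forms of the third kind, and there is no such relation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:newton}]
Let $h_1,\dots,h_t$ be the irreducible factors of $g_1\cdots g_s$, taken once each up to scalars. By Lemma~\ref{lm:factors}, the sequence $x_1,\dots,x_n,h_1,\dots,h_t$ is a non-degenerate tower. It has the same chambers as $\{x_1,\dots,x_n,g_1,\dots,g_s\}$. Now apply Theorem~\ref{th:tower} and Lemma~\ref{lm:generic}.
\end{proof}

\begin{remark}
Theorem~\ref{th:tower} also covers walls which are degenerate in the original coordinates. For instance, consider in $\R[x,y,z]$ the polynomials
\[
\varphi_4=c_1x^2+c_2y^3+c_3z^5,\qquad \varphi_5=c_4\varphi_4^2+c_5x^5+c_6y^7+c_7z^{11}.
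\]
For generic $c_i$ they are irreducible by Bertini's theorem, and $x,y,z,\varphi_4,\varphi_5$ is a non-degenerate tower. However, the initial form of $\varphi_5$ for the weight $(15,10,6)$ is $c_4\varphi_4^2$, which has singular zeros in the real torus.
\end{remark}

\subsection{Isolated singularities}

\begin{proof}[Proof of Theorem~\ref{th:local}]
We check the hypothesis of Proposition~\ref{prop:criterion}. Let $\langle\alpha,\beta\rangle\ne A$, and put $\Omega=\Omega(\G,\alpha,\beta)$. By~\ref{num:sep}, the points $\alpha$ and $\beta$ have a common specialization $\zeta$.

Suppose first that $\zeta$ is a point $o\in\Sigma$, so that $\lim a=\lim b=o$. Apply Theorem~\ref{th:conn}(2) in a neighbourhood of $o$ which meets only the walls passing through $o$. The resulting paths lie in $\Omega$, and we conclude by~\ref{num:components}.

Otherwise let $\G_0$ be the set of elements of $\G$ which vanish at $\zeta$. Let $Z$ be the connected component, in which $\zeta$ lies, of
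\[
\{x\notin\Sigma\mid g(x)=0\text{ for }g\in\G_0,\ g(x)\ne0\text{ for }g\in\G\setminus\G_0\}.
\]
Let $O$ be the set of points at which each large element of $\G_0$ has the sign that it has at $\alpha$ and $\beta$. By hypothesis (1), the elements of $\G_0$ are part of a system of local coordinates at each $z\in Z$. So $z$ has arbitrarily small neighbourhoods $W$ for which $W\cap O$ is non-empty, connected and contained in $\Omega$.

The component of $\Omega$ containing $W\cap O$ is a locally constant function of $z$. It is therefore a fixed component $C$, and the closure of $O\setminus C$ does not meet $Z$. Both $\alpha$ and $\beta$ lie in $O$. Neither lies in $O\setminus C$, because their specialization $\zeta$ lies in $Z$. Thus both lie in $C$.
\end{proof}

\subsubsection{}
Recall that a power series is \textbf{convenient} if it contains a pure power of each variable (\cite{Kou}).

\begin{corollary}\label{cor:isolated}
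Let $g\in A$ be non-zero, and assume that $\Sigma=\{g=0,\ dg=0\}\subset\R^n$ is finite. Suppose that at each $o\in\Sigma$ there are real analytic coordinates centred at $o$ in which $g$ is convenient and non-degenerate. Then $\{g\}$ has the Pierce--Birkhoff property.
\end{corollary}

\begin{proof}
Let $\G$ consist of the irreducible factors of $g$, taken once each up to scalars. At a zero of $g$ outside $\Sigma$ exactly one of them vanishes, and its differential is non-zero. This is condition (1) of Theorem~\ref{th:local}.

Let $o\in\Sigma$. Choose a pure power of each coordinate in the expansion of $g$, and an integer $M$ larger than their exponents. Replace the coordinates by their Taylor polynomials $\varphi_1,\dots,\varphi_n$ of degree $M$. This alters the expansion of $g$ only in degrees greater than $M$. For any $w\in\R^n_{>0}$, a term of such a degree has larger weight than one of the chosen pure powers. So the initial forms are unchanged, and $g$ remains non-degenerate. By Lemma~\ref{lm:factors}, the polynomials $\varphi_1,\dots,\varphi_n$, followed by the elements of $\G$ which vanish at $o$, form a non-degenerate local tower. This is condition (2).
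\end{proof}

\end{document}
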